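\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\vf}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sharp growth of analytic projections]{Sharp growth of analytic projections onto holomorphic vector bundles}
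\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Treil and Wick proved that a holomorphic family of subspaces of a Hilbert space over the disk is the range of a bounded analytic projection if its curvature has a bounded potential. Their estimate is of order $Ke^K$, where $K$ is the size of the potential. We show that the exponential is due entirely to two necessary conditions, the Carleson conditions for the family and for its orthogonal complement. If these hold with constants $\delta_1$ and $\delta_2$, the exact order of growth is $K^\alpha$, where $\alpha=(\arccos\delta_1+\arccos\delta_2)/\pi<1$. The estimate extends to unbounded potentials: with no curvature hypothesis there is an analytic projection growing at most like $|\log(1-|z|)|^\alpha$, and this is also exact. In particular, the two Carleson conditions together do not suffice in the Operator Corona Problem.
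\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{list}{}{\setlength{\labelwidth}{60pt}\setlength{\leftmargin}{68pt}\setlength{\itemsep}{3pt}\renewcommand{\makelabel}[1]{#1\hfill}}
\item[$\D$, $\T$] the open unit disk and its boundary;
\item[$\Delta$] the operator $\p\db$, one quarter of the usual Laplacian;
\item[$m$, $\mu$] arc length on $\T$ divided by $2\pi$, and the measure $\frac2\pi\log\frac1{|z|}\,dxdy$; Green's formula reads $\int_\T u\,dm-u(0)=\int_\D\Delta u\,d\mu$;
\item[$E$, $E_1$, $E_2$] separable Hilbert spaces;
\item[$|\cdot|$] the norm of a single vector or operator;
\item[$\|\cdot\|$] the norm of a function; $\|\cdot\|_2$ refers to $L^2(\T,m)$;
\item[$H^2_E$] the Hardy space of $E$-valued functions;
\item[$H^\infty_{E_1\to E}$] the bounded analytic functions on $\D$ with values in the operators from $E_1$ to $E$;
\item[$F^\sharp$] the function $z\mapsto F(\bar z)^*$.
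\end{list}

\setcounter{section}{-1}
\section{Introduction and Main Results}

Suppose that $F\in H^\infty_{E_1\to E}$ satisfies Carleson's condition $F^*F\ge\delta^2I$ in $\D$. The Operator Corona Problem asks what more is needed for $F$ to have a left inverse in $H^\infty$. By a lemma of N.~Nikolski \cite[Lemma 0.1]{TW}, such an inverse exists exactly when some $\cP\in H^\infty_{E\to E}$ takes as its values projections onto the subspaces $\ran F(z)$. The inverse can then be chosen with norm at most $\delta^{-1}\|\cP\|_\infty$.

By a \emph{bundle} we mean a function $\Pi$ on $\D$, of class $C^2$ in the operator norm, whose values are orthogonal projections in $E$ other than $0$ and $I$, and which satisfies $\Pi\p\Pi=0$. An \emph{analytic projection onto $\Pi$} is an analytic function $\cP$ such that each $\cP(z)$ is a projection, in general skew, onto $\ran\Pi(z)$. The main theorem of S.~Treil and B.~D.~Wick \cite{TW} is the following.

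\begin{thmA}
Let $\Pi$ be a bundle, and suppose that a subharmonic function $\vf$ satisfies
\begin{equation}\label{K}\tag{K}
\Delta\vf\ge|\p\Pi|^2,\qquad 0\le\vf\le K\qquad\text{in }\D.
\end{equation}
Then there is an analytic projection onto $\Pi$ with
\[
\|\cP\|_\infty\le1+2\sqrt{(Ke^{K+1}+1)Ke^{K+1}}.
\]
\end{thmA}

\subsection{Motivations}
Condition \eqref{K} is necessary if the rank or the corank of $\Pi$ is finite \cite{TW}, but not in general. There are, however, two pointwise conditions that are always necessary. They ask for $F\in H^\infty_{E_1\to E}$ and $G\in H^\infty_{E\to E_2}$ such that, for all $z\in\D$,
\begin{align}
\ran F(z)&=\ran\Pi(z), & \delta_1^2I&\le F(z)^*F(z)\le I,\label{C1}\tag{C1}\\
\ker G(z)&=\ran\Pi(z), & \delta_2^2I&\le G(z)G(z)^*\le I.\label{C2}\tag{C2}
\end{align}
These are the Carleson conditions for the bundle and for its orthogonal complement. The role of the complement in the Corona Problem was brought out by Treil \cite{T04}. A bounded analytic projection yields both conditions with $\delta_1=\delta_2=1/\|\cP\|_\infty$, see Lemma \ref{frames}.

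Our first question is whether \eqref{C1} and \eqref{C2} are sufficient. A positive answer would be the natural necessary and sufficient form of Theorem A. Indeed, \eqref{K} says that the bounded scalar weights $e^{-\vf}$ and $e^{\vf}$ reverse the signs of the curvatures of the subbundle and of the quotient bundle. Conditions \eqref{C1} and \eqref{C2} say that bounded operator weights remove these curvatures. Condition \eqref{C1} alone is not enough, even in corank one. This was shown in \cite{T04} for $\delta_1<1/3$, and by M.~Gamal' \cite{Ga} for all $\delta_1<1$. But examples of finite corank cannot answer our question, since for them \eqref{C2} implies \eqref{K}.

Our second question concerns the size of $\cP$. In terms of $K$ alone, the factor $e^K$ is unavoidable already for line bundles, by the lower bounds in the scalar Corona Theorem, see \cite{T02}. For a line bundle, though, the best constants are tied together by $\delta_1=e^{-K/2}$, while in high rank $K$ can be arbitrarily large with $\delta_1$ and $\delta_2$ fixed. How large must $\cP$ be then? Later work has applied Theorem A to similarity problems \cite{KT} and has treated corona data with relatively compact range \cite{Br}, but we know of no published answer to either question.

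\subsection{Main Results}
Throughout, $K>0$ and $\delta_1,\delta_2\in(0,1)$. We put
\[
\theta_i:=\arccos\delta_i,\qquad \alpha:=\frac{\theta_1+\theta_2}{\pi}\in(0,1),
\]
and, with $C_0:=2\cdot10^4$,
\[
b(\delta,K):=\min\Bigl\{1+eK\delta^{-2},\ C_0\,\delta^{-6}(1+K)^{\frac2\pi\arccos\delta}\Bigr\}.
\]
Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\delta_1$ and $\delta_2$.

\begin{thm}[Main Result]\label{main}
Let a bundle $\Pi$ satisfy \eqref{K}. Then \eqref{C1} and \eqref{C2} hold with $\delta_1=\delta_2=e^{-K/2}$. For any $\delta_1$, $\delta_2$ with which they hold, there is an analytic projection onto $\Pi$ such that
\begin{equation}\label{mainbound}
\|\cP\|_\infty\le2\sqrt{b(\delta_1,K)\,b(\delta_2,K)}-1\le\frac{2C_0}{(\delta_1\delta_2)^3}\,(1+K)^\alpha .
\end{equation}
\end{thm}

The choice $\delta_1=\delta_2=e^{-K/2}$ gives $\|\cP\|_\infty\le1+2Ke^{K+1}$, so \eqref{mainbound} contains the estimate of Theorem A. For fixed $\delta_1$ and $\delta_2$ it replaces exponential growth by sublinear growth.

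The potential need not be bounded. For $0<r<1$ let $\kappa(r)$ be the infimum of those $K$ for which \eqref{K} can be satisfied in the disk $r\D$, and let $\kappa(0):=0$.

\begin{thm}[Unbounded potentials]\label{growth}
Let a bundle $\Pi$ satisfy \eqref{C1} and \eqref{C2}. Then there is an analytic projection onto $\Pi$ such that
\[
|\cP(z)|\le C\bigl(1+\kappa(|z|)\bigr)^\alpha\le C'\Bigl(\log\frac e{1-|z|}\Bigr)^\alpha,\qquad z\in\D .
\]
\end{thm}

Both theorems give the exact order of growth for every pair $\delta_1,\delta_2$.

\begin{thm}[Sharpness]\label{sharp}
For any $\delta_1,\delta_2\in(0,1)$ there are bundles $\Pi_n$, $1\le n\le\infty$, satisfying \eqref{C1} and \eqref{C2}, with the following properties.
\begin{enumerate}
\item For $n<\infty$, the bundle $\Pi_n$ has rank $n$ in $\C^{2n}$ and satisfies \eqref{K} with $K=2n\log(1/\delta_1)$. Every analytic projection onto it has $\|\cP\|_\infty\ge c\,n^\alpha$.
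\item Every analytic projection onto $\Pi_\infty$ satisfies
\[
\max_{|z|=r}|\cP(z)|\ge c\Bigl(\log\frac e{1-r}\Bigr)^\alpha,\qquad 0<r<1 .
\]
\end{enumerate}
\end{thm}

Thus the best bound under \eqref{K}, \eqref{C1} and \eqref{C2} lies between $c(1+K)^\alpha$ and $C(1+K)^\alpha$. The answer to the first question is negative, however close $\delta_1$ and $\delta_2$ are to $1$. In fact, no necessary and sufficient condition can be formulated in terms of $|\p\Pi|$, $\delta_1$ and $\delta_2$.

\begin{cor}\label{nocrit}
There are two bundles, each with $|\p\Pi(z)|\equiv(1-|z|^2)^{-1}$ and with best constants $\delta_1=\delta_2=2^{-1/2}$, exactly one of which admits a bounded analytic projection.
\end{cor}

We turn to consequences for the Corona Problem. Nikolski's Lemma and Theorem \ref{main} with $\delta_2=e^{-K/2}$ halve the exponent in the Operator Corona Theorem of \cite{TW}, with no additional hypothesis.

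\begin{cor}[Operator Corona Theorem]\label{opcor}
Let $F\in H^\infty_{E_1\to E}$ satisfy $\delta^2I\le F^*F\le I$, $0<\delta<1$, and let the bundle $\ran F(z)$ satisfy \eqref{K}. Then $F$ has a left inverse in $H^\infty$ of norm at most
\[
C\delta^{-4}(1+K)^{\frac12+\frac1\pi\arccos\delta}\,e^{K/2},
\]
where $C$ is an absolute constant.
\end{cor}

In finite rank or corank one can take $K\le Cn$, see Section \ref{ident}. This gives the next statement, which is sharp by Theorem \ref{sharp}. Under \eqref{C1} alone the growth in $n$ can be exponential \cite{T04}.

\begin{cor}[Matrix Corona Theorem]
If a bundle of rank $n$ or of corank $n$ satisfies \eqref{C1} and \eqref{C2}, then $F$ has a left inverse in $H^\infty$ of norm at most $Cn^\alpha$.
\end{cor}

The rate $K/2$ in Corollary \ref{opcor} cannot be lowered, see Remark \ref{half}. We do not claim that the power of $K$ in that corollary, or the powers of $\delta$, $\delta_1$, $\delta_2$ in our constants, are optimal.

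The reduction to a Hankel form, and of the Hankel form to an embedding theorem, follows \cite{TW}. The new ingredients are the embedding theorem with the exact exponent (Theorem \ref{embed}) and the examples. To prove the embedding, we cut a holomorphic section into pieces along Brownian paths and show that the pieces form a basic sequence with constant $1/\delta_2$. The use of Brownian motion in the Corona Problem goes back to N.~Varopoulos \cite{Va}.

\section{Frames and Analytic Projections}

\subsection{Identities and Duality}\label{ident}
Write $Q:=I-\Pi$ and $\beta:=\p\Pi$. By \cite[Lemma 2.2]{TW},
\begin{equation}\label{beta}
\beta=Q\beta\Pi,\qquad\db\Pi=\beta^*,\qquad\Delta\Pi=\beta\beta^*-\beta^*\beta .
\end{equation}
Let $h$ be an analytic $E$-valued function and $\xi:=Qh$. Then
\[
\p\xi=Qh'-\beta h\in\ran Q,\qquad\db\xi=-\beta^*\xi\in\ran\Pi .
\]
Hence $\p|\xi|^2=\La\p\xi,\xi\Ra$. Differentiating $|\xi|^2=\La Qh,h\Ra$ twice gives
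\begin{equation}\label{lap}
\Delta|\xi|^2=|Qh'|^2-2\re\La h',\beta h\Ra+|\beta h|^2-|\beta^*h|^2=|\p\xi|^2-|\beta^*\xi|^2 .
\end{equation}

The Laplacian in \eqref{K} may be understood in the sense of distributions, but we can and will assume that $\vf\in C^2$. Indeed, by the Riesz decomposition the positive Green potential $u$ with $\Delta u=-|\beta|^2$ satisfies $u\le K-\vf$. It is of class $C^2$ because $|\beta|^2$ is locally Lipschitz. So $\vf$ may be replaced by $K-u$.

The \emph{dual bundle} is $\wt\Pi(z):=Q(\bar z)$. Since $\p\wt\Pi(z)=-\beta(\bar z)^*$, it is a bundle, and it satisfies \eqref{K} whenever $\Pi$ does. Duality exchanges \eqref{C1} and \eqref{C2}: the pair $F,G$ is replaced by $G^\sharp,F^\sharp$. If $\cP$ is an analytic projection onto $\Pi$, then $I-\cP^\sharp$ is one onto $\wt\Pi$. The two have the same norm, because $|I-P|=|P|$ for every projection $P\ne0,I$ in a Hilbert space.

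Under \eqref{C1} and \eqref{C2}, respectively, we have
\[
\Pi=F(F^*F)^{-1}F^*,\quad\beta=QF'(F^*F)^{-1}F^*,\qquad\text{and}\qquad Q=G^*(GG^*)^{-1}G .
\]
Bessel's inequality gives $|F(0)x|^2+|F'(0)x|^2\le|x|^2$. Composing $F$ with automorphisms of $\D$, we get $(1-|z|^2)|F'(z)|\le\sin\theta_1$, and therefore
\begin{equation}\label{bloch}
|\beta(z)|\le\frac{\tan\theta_1}{1-|z|^2}.
\end{equation}
If $\Pi$ has rank $n$, then, as in \cite{TW05},
\begin{equation}\label{logdet}
\Delta\log\det F^*F=\tr\bigl((F^*F)^{-1}(F')^*QF'\bigr)=\tr\beta^*\beta\ge|\beta|^2 .
\end{equation}
So \eqref{K} holds with $\vf=\log\det(\delta_1^{-2}F^*F)$ and $K=2n\log(1/\delta_1)$. By duality, in corank $n$ it holds with $K=2n\log(1/\delta_2)$.

\subsection{Inner Frames}
A function in $H^\infty_{E_1\to E}$ is \emph{inner} if almost all its boundary values are isometries. We use freely that a bounded analytic operator function and its adjoint have strong radial limits almost everywhere.

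The next lemma is essentially known. For the factorization compare \cite[Lemma 3.3]{KT}, and for bounded frames under a curvature condition compare \cite{BR}.

\begin{lm}\label{frames}
Let $\cP_0$ be a bounded analytic projection onto $\Pi$. There are bounded analytic functions $F,L,G,R$, with $F$ and $G^\sharp$ inner, such that
\[
\cP_0=FL,\qquad I-\cP_0=RG,\qquad LF=I,\qquad GR=I .
\]
These $F$ and $G$ satisfy \eqref{C1} and \eqref{C2}
\begin{enumerate}
\item with $\delta_1=\delta_2=1/\|\cP_0\|_\infty$;
\item with any $\delta_1,\delta_2$ for which some other pair of functions does;
\item with $\delta_1=\delta_2=e^{-K/2}$, if \eqref{K} holds.
\end{enumerate}
\end{lm}

\begin{proof}
The subspace $\cP_0H^2_E$ is closed and shift invariant. By the Beurling--Lax theorem it equals $FH^2_{E_1}$ with $F$ inner. Multiplication by $L:=F^*\cP_0$ on $\T$ maps $H^2_E$ into $H^2_{E_1}$, so $L\in H^\infty$. Clearly $FL=\cP_0$, $LF=F^*F=I$ and $\|L\|_\infty\le\|\cP_0\|_\infty$. This gives (1) for $F$. The same construction applied to $I-\cP_0^\sharp$ produces $G^\sharp$ and $R^\sharp$. By duality it is enough to prove each of (2) and (3) for one of the two functions.

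(2) Let $F_1$ satisfy \eqref{C1}. Then $F_1=F\Psi$ with $\Psi:=LF_1$, and $\|\Psi\|_\infty\le1$ because $F$ is inner. Given $z$ and $x$, choose $x'$ with $F(z)x=F_1(z)x'$. Then $x=\Psi(z)x'$, so $|F(z)x|\ge\delta_1|x'|\ge\delta_1|x|$.

(3) For a constant vector $y$ let $\xi:=QRy=G^*(GG^*)^{-1}y$. By \eqref{lap} and \eqref{K},
\[
\Delta\bigl(e^\vf|\xi|^2\bigr)=e^\vf\bigl(\Delta\vf\,|\xi|^2-|\beta^*\xi|^2+|\p\xi+(\p\vf)\xi|^2\bigr)\ge0 .
\]
Along almost every radius $GG^*\to I$ strongly. The inverses are uniformly bounded by (1), so they also tend to $I$ strongly. Thus $|\xi|$ is bounded and has radial limits $|y|$ almost everywhere. Consequently
\[
\La(GG^*)^{-1}y,y\Ra=|\xi|^2\le e^\vf|\xi|^2\le e^K|y|^2\qquad\text{in }\D.\qedhere
\]
\end{proof}

\section{Proof of the Main Result (Theorem \ref{main})}

\subsection{Preliminaries}
We need an inequality for finite basic sequences in a Hilbert space. Inequalities of this kind with some exponent below $1$ go back to McCarthy and Schwartz \cite{MS} and to V.~I.~Gurarii and N.~I.~Gurarii \cite{GG}; see the survey \cite{Ni}. To get the exponent that we need, we use the duality argument of Helson and Szeg\H{o} \cite{HS}.

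\begin{lm}\label{basis}
Let $\delta=\cos\theta$, $0<\theta<\pi/2$. Suppose that vectors $d_0,\dots,d_{N-1}$ of a Hilbert space satisfy
\begin{equation}\label{basic}
\delta\,\Bigl|\sum_{j\le k}c_jd_j\Bigr|\le\Bigl|\sum_jc_jd_j\Bigr|
\end{equation}
for all $k$ and all complex $c_j$. Put $s_k:=d_0+\dots+d_k$ and $S:=\max_k|s_k|$. Then
\[
\sum_j|d_j|^2\le96\,\delta^{-2}N^{2\theta/\pi}S^2 .
\]
\end{lm}

\begin{proof}
Let $d(\zeta):=\sum_j\zeta^jd_j$, and let $w:=|d|^2$ on $\T$. We may assume $w\not\equiv0$. For a scalar $f\in L^2$, the $k$th Fourier coefficient of $fd$ is $\sum_j\hat f(k-j)d_j$. Replacing $f$ by its Riesz projection $P_+f$ restricts this sum to $j\le k$. So by \eqref{basic} and Parseval's identity,
\[
\delta\|P_+f\|_{L^2(w)}\le\|f\|_{L^2(w)} .
\]
Apply this to $f=f_1+t\bar f_2$, where $f_1\in H^2$ and $f_2\in\zeta H^2$, and minimize over $t\in\C$. We obtain
\[
\Bigl|\int_\T f_1f_2\,w\,dm\Bigr|\le\sin\theta\,\|f_1\|_{L^2(w)}\|f_2\|_{L^2(w)} .
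\]
Every $\Phi\in\zeta H^1$ is such a product $f_1f_2$ with $|f_1|^2=|f_2|^2=|\Phi|$. Hence the functional $\Phi w\mapsto\int\Phi w\,dm$ has norm at most $\sin\theta$ on the subspace $w\zeta H^1$ of $L^1$. By the Hahn--Banach theorem it is represented by a function $\chi$ with $\|\chi\|_\infty\le\sin\theta$. Then $g:=w(1-\chi)$ annihilates $\zeta H^1$, so
\[
g\in H^\infty,\qquad|g-w|\le w\sin\theta\quad\text{a.e. on }\T .
\]
In particular,
\[
|g(0)|\ge(1-\sin\theta)\int_\T w\,dm\ge\frac{\delta^2}2\sum_j|d_j|^2 .
\]
The boundary values of $g$, and hence all its values, lie in the convex sector $|\arg\zeta|\le\theta$. The Schwarz--Pick lemma for $g^{\pi/2\theta}$ gives $|g'/g|\le\frac{2\theta}\pi\cdot\frac2{1-|z|^2}$. Integrating from $0$ to $r:=1-1/N$, we get
\[
|g(0)|\le(2N)^{2\theta/\pi}|g(r)|\le4N^{2\theta/\pi}\int_\T\frac{1-r^2}{|1-r\zeta|^2}\,w\,dm .
\]
The Taylor coefficients of $d(\zeta)/(1-r\zeta)$ are
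\[
p_k=s_k-(1-r)\sum_{j<k}r^{k-1-j}s_j\quad(k<N),\qquad p_k=r^{k-N+1}p_{N-1}\quad(k\ge N).
\]
Since $|p_k|\le2S$ for $k<N$, the last integral is at most
\[
4S^2\bigl((1-r^2)(N-1)+1\bigr)\le12S^2 .
\]
Comparing the two estimates of $|g(0)|$ proves the lemma.
\end{proof}

\subsection{Set-Up}\label{setup}
Let $\Pi$ satisfy \eqref{K}. Theorem A provides some bounded analytic projection $\cP_0$. Take $F,L,G,R$ from Lemma \ref{frames}. Part (3) of that lemma is the first assertion of Theorem \ref{main}. By part (2), $F$ and $G$ satisfy \eqref{C1} and \eqref{C2} with the given $\delta_1$ and $\delta_2$.

For every $Y\in H^\infty_{E_2\to E_1}$, the function $\cP:=F(L-YG)$ satisfies $\cP F=F$, so it is an analytic projection onto $\Pi$. Almost everywhere on $\T$, the operators $F$ and $G^*$ are isometries, $GF=0$, and $FL+RG=I$. The last identity shows that $\ker G\subset\ran F$. Hence the row $(F,\,G^*)$ is unitary. Since
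\[
(L-YG)(F,\,G^*)=(I,\ LG^*-Y),
\]
we have $\|\cP\|_\infty^2=1+\|LG^*-Y\|_{L^\infty(\T)}^2$.

By the Nehari--Page theorem \cite{Pa}, the minimum of $\|LG^*-Y\|_{L^\infty(\T)}$ over $Y\in H^\infty_{E_2\to E_1}$ is the least $\gamma$ such that
\begin{equation}\label{hankel}
\Bigl|\int_\T\La LG^*y,x\Ra\,dm\Bigr|\le\gamma\|x\|_2\|y\|_2
\end{equation}
for all $E_2$-valued polynomials $y$ in $z$ and all $E_1$-valued polynomials $x$ in $\bar z$ with $x(0)=0$. Writing $b_i:=b(\delta_i,K)$, we will prove that
\begin{equation}\label{gamma}
\gamma\le\sqrt{b_2(b_1-1)}+\sqrt{b_1(b_2-1)} .
\end{equation}
This implies \eqref{mainbound}, because then
\[
\sqrt{1+\gamma^2}\le\sqrt{b_1b_2}+\sqrt{(b_1-1)(b_2-1)}\le2\sqrt{b_1b_2}-1 .
\]

\subsection{An Embedding Theorem with the Exact Exponent}

\begin{thm}\label{embed}
Let $\Pi$, $\vf$ and $G$ satisfy \eqref{K} and \eqref{C2}, with $\delta_2=\delta=\cos\theta$, in a disk containing $\overline\D$. Let $h$ be an $E$-valued analytic function in that disk, and put $\xi:=Qh$, $b:=b(\delta,K)$. Then
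\[
\int_\D|\p\xi|^2d\mu\le b\,\|\xi\|_2^2,\qquad\int_\D|\beta^*\xi|^2d\mu\le(b-1)\|\xi\|_2^2 .
\]
\end{thm}

\begin{proof}
By \eqref{lap} and Green's formula,
\[
\cE:=|\xi(0)|^2+\int_\D|\p\xi|^2d\mu=\|\xi\|_2^2+\int_\D|\beta^*\xi|^2d\mu .
\]
So it suffices to show that $\cE\le b\|\xi\|_2^2$. We will use repeatedly that
\begin{equation}\label{equiv}
\delta|v|\le|G(z)v|\le|v|\qquad\text{for }v\in\ran Q(z).
\end{equation}

The function $f:=G\xi=Gh$ is analytic, so $\Delta(e^{\vf/K}|f|^2)\ge K^{-1}\Delta\vf\,|f|^2$. Green's formula gives Uchiyama's inequality $\int\Delta\vf\,|f|^2d\mu\le eK\|f\|_2^2$. Together with \eqref{K} and \eqref{equiv} it yields $\cE\le(1+eK\delta^{-2})\|\xi\|_2^2$. It remains to prove the second bound in the definition of $b$.

\subsubsection*{Step 1: Cutting $\xi$ into pieces}
Let $Z_t$ be the planar Brownian motion with generator $\Delta$ started at $0$, so that $dZ\,d\bar Z=dt$ and $dZ\,dZ=0$. Let $\cF_t$ be its filtration and $\tau$ its exit time from $\D$. Then $Z_\tau$ has distribution $m$, and $\bE\int_0^\tau g(Z_t)\,dt=\int_\D g\,d\mu$ for $g\ge0$. All processes are stopped at $\tau$, and functions on the disk are evaluated at $Z_t$. For a random vector $v$ we write $\|v\|:=(\bE|v|^2)^{1/2}$. We need only It\^o's formula and the unique solvability of linear equations with bounded coefficients in a Hilbert space, see \cite{DZ}.

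Suppose that an $E$-valued process satisfies $dW_t=\dot W_t\,dZ_t$, and put
\[
v_t:=QW_t,\qquad u_t:=Q\dot W_t-\beta W_t .
\]
It\^o's formula for $\La QW_t,W_t\Ra$ is the computation \eqref{lap} with $W,\dot W$ in place of $h,h'$. It shows that
\begin{equation}\label{ito}
|v_t|^2-\int_0^t\bigl(|u_s|^2-|\beta^*v_s|^2\bigr)ds\quad\text{is a local martingale.}
\end{equation}
Since $G$ is analytic, $Gv_t=GW_t$ is also a local martingale.

In what follows $u$ is always bounded and $v_0$ is constant. By \eqref{ito}, $\bE|v|^2$ is then bounded along a localizing sequence of stopping times. By \eqref{equiv} and Doob's inequality, $Gv$ is an $L^2$-bounded martingale and $\bE\sup_t|v_t|^2<\infty$. So localization can be removed by dominated and monotone convergence. For stopping times $\sigma\le\sigma'\le\tau$ and events $\Omega\in\cF_\sigma$ we obtain
\begin{align}
\delta\,\|\one_\Omega v_\sigma\|&\le\|\one_\Omega Gv_{\sigma'}\|\le\|\one_\Omega v_{\sigma'}\|,\label{up}\\
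\|\one_\Omega v_{\sigma'}\|&\le\|\one_\Omega v_\sigma\|\qquad\text{if }u=0\text{ on }[\sigma,\sigma').\label{down}
\end{align}
The first line comes from \eqref{equiv} and the martingale property of $Gv$, the second from \eqref{ito}.

Now define
\[
\Lambda_t:=\int_0^t\Delta\vf(Z_s)\,ds,\qquad\sigma_j:=\min\bigl(\tau,\ \inf\{t:\Lambda_t\ge j\}\bigr),\quad j=0,1,\dots
\]
For a bounded complex sequence $c=(c_j)_{j\ge0}$, let $W^c$ be the solution of
\[
dW_t=(\beta W_t+u_t)\,dZ_t,\qquad W_0=c_0\xi(0),
\]
where $u_t:=c_j\,\p\xi(Z_t)$ for $\sigma_j\le t<\sigma_{j+1}$. This agrees with the previous meaning of $u$, since $\beta W$ and $\p\xi$ lie in $\ran Q$. Put $v^c:=QW^c$.

The process $v^c$ is linear in $c$. For $k\ge1$, its values up to time $\sigma_k$ depend only on $c_0,\dots,c_{k-1}$. If all $c_j=1$, then $v^c_t=\xi(Z_t)$. To see this, apply \eqref{down} to the process $W^c_t-h(Z_t)$, for which $u=0$ and $v_0=0$.

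Let $d_j$ be the random vector $v^c_\tau$ obtained when $c$ is the $j$th unit sequence.

\subsubsection*{Step 2: The pieces form a basic sequence}
Let $c$ be finitely supported, and let $c'$ be obtained from it by replacing $c_j$ with $0$ for $j>k$. Apply \eqref{down} to $v^{c'}$ and \eqref{up} to $v^c$, both between $\sigma_{k+1}$ and $\tau$:
\[
\Bigl\|\sum_{j\le k}c_jd_j\Bigr\|=\|v^{c'}_\tau\|\le\|v^{c'}_{\sigma_{k+1}}\|=\|v^c_{\sigma_{k+1}}\|\le\delta^{-1}\Bigl\|\sum_jc_jd_j\Bigr\| .
\]
Thus every block of consecutive vectors $d_j$ satisfies \eqref{basic}.

\subsubsection*{Step 3: The pieces control $\cE$}
Let $c$ be the $j$th unit sequence and $v=v^c$. Then $v_0=\xi(0)$ if $j=0$, and $v_0=0$ otherwise. By \eqref{ito} and \eqref{K}, the drift of $e^{\Lambda_t-j}|v_t|^2$ is
\[
e^{\Lambda_t-j}\bigl(\Delta\vf\,|v_t|^2-|\beta^*v_t|^2+|u_t|^2\bigr)\ge|u_t|^2,
\]
because $\Lambda_t\ge j$ whenever $u_t\ne0$. Since $\Lambda_{\sigma_{j+1}}\le j+1$, it follows, using \eqref{up}, that
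\[
|v_0|^2+\bE\int_{\sigma_j}^{\sigma_{j+1}}|\p\xi|^2dt\le e\|v_{\sigma_{j+1}}\|^2\le e\delta^{-2}\|d_j\|^2 .
\]
Summing over $j$ gives
\begin{equation}\label{energy}
\cE\le e\delta^{-2}\sum_{j\ge0}\|d_j\|^2 .
\end{equation}

\subsubsection*{Step 4: Summation in blocks}
Let $N:=\lfloor2K\rfloor+1$. For $i\ge0$ put $\tau_i:=\sigma_{iN}$ and $\Omega_i:=\{\tau_i<\tau\}$. Write $f_t:=f(Z_t)$.

Fix $i$ and $k$ with $iN<k\le(i+1)N$. Let $v'$ and $v''$ correspond to the indicator sequences of $[0,iN)$ and $[iN,k)$. Then $v'_t+v''_t=\xi(Z_t)$ for $t\le\sigma_k$, and $v''$ vanishes outside $\Omega_i$. Also $v'_{\tau_i}=\xi(Z_{\tau_i})$ if $i\ge1$, while $v'=0$ if $i=0$. We apply \eqref{down} to $v''$, then \eqref{down} to $v'$, and finally \eqref{up} to $\xi(Z)$:
\begin{align*}
\Bigl\|\sum_{j=iN}^{k-1}d_j\Bigr\|\le\|\one_{\Omega_i}v''_{\sigma_k}\|
&\le\|\one_{\Omega_i}\xi(Z_{\sigma_k})\|+\|\one_{\Omega_i}\xi(Z_{\tau_i})\|\\
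&\le2\delta^{-1}\|\one_{\Omega_i}f_{\tau_{i+1}}\| .
\end{align*}
Lemma \ref{basis}, applied to each block, now gives
\begin{equation}\label{blocks}
\sum_{j\ge0}\|d_j\|^2\le384\,\delta^{-4}N^{2\theta/\pi}\sum_{i\ge0}\|\one_{\Omega_i}f_{\tau_{i+1}}\|^2 .
\end{equation}

Since $\vf(Z_t)-\Lambda_t$ is a martingale, $\bE(\Lambda_\tau-\Lambda_{\tau_i}\mid\cF_{\tau_i})\le K$. On $\Omega_{i+1}$ we have $\Lambda_\tau-\Lambda_{\tau_i}\ge N>2K$. So the conditional probability of $\Omega_{i+1}$ given $\cF_{\tau_i}$ is at most $1/2$. Hence, by Doob's inequality,
\[
\sum_i\|\one_{\Omega_i}f_{\tau_i}\|^2\le2\sum_i\|\one_{\Omega_i\setminus\Omega_{i+1}}f_{\tau_i}\|^2\le2\,\bE\sup_t|f_t|^2\le8\|\xi\|_2^2 .
\]
Moreover,
\[
\|\one_{\Omega_i}f_{\tau_{i+1}}\|^2=\|\one_{\Omega_{i+1}}f_{\tau_{i+1}}\|^2+\|\one_{\Omega_i\setminus\Omega_{i+1}}f_\tau\|^2,
\]
so the last sum in \eqref{blocks} is at most $9\|\xi\|_2^2$. As $N\le2(1+K)$, inequalities \eqref{energy} and \eqref{blocks} give
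\[
\cE\le6912\,e\,\delta^{-6}(1+K)^{2\theta/\pi}\|\xi\|_2^2 ,
\]
and $6912\,e<C_0$.
\end{proof}

\subsection{Main Estimate \eqref{gamma}}
We return to the notation of Section \ref{setup}. Given $x$ and $y$ as in \eqref{hankel}, define in $\D$ the analytic function $h_1:=Ry$, the anti-analytic function $h_2:=L^*x$, and
\[
\xi:=Qh_1=G^*(GG^*)^{-1}y,\qquad\eta:=\Pi h_2=F(F^*F)^{-1}x .
\]
These functions are bounded. As in the proof of Lemma \ref{frames}, the radial limits of $\xi$ and $\eta$ are $G^*y$ and $Fx$. So $|\xi|$, $|\eta|$ and $\La\xi,h_2\Ra$ have radial limits $|y|$, $|x|$ and $\La LG^*y,x\Ra$ almost everywhere.

We have $\db\La\xi,h_2\Ra=-\La\beta^*\xi,\eta\Ra$, and $\La(\Delta\Pi)\xi,\eta\Ra=0$ by \eqref{beta}. Therefore
\[
\Delta\La\xi,h_2\Ra=-\La\p\xi,\beta\eta\Ra-\La\beta^*\xi,\db\eta\Ra .
\]
Fix $r<1$ and replace every function $g(z)$, including $\Pi$, $\vf$, $F$ and $G$, by $g(rz)$. This preserves the last identity and conditions \eqref{K}, \eqref{C1}, \eqref{C2}. Theorem \ref{embed} applies to $\xi$ with $b=b_2$. Applied to the dual bundle and the analytic function $h_2(\bar z)$, it gives
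\[
\int_\D|\db\eta|^2d\mu\le b_1\|\eta\|_2^2,\qquad\int_\D|\beta\eta|^2d\mu\le(b_1-1)\|\eta\|_2^2 .
\]
Since $h_2(0)=0$, Green's formula and the Cauchy--Schwarz inequality yield
\[
\Bigl|\int_\T\La\xi,h_2\Ra\,dm\Bigr|\le\Bigl(\sqrt{b_2(b_1-1)}+\sqrt{b_1(b_2-1)}\Bigr)\|\xi\|_2\|\eta\|_2 .
\]
Letting $r\to1$, we get \eqref{gamma} by bounded convergence. Theorem \ref{main} is proved. \qed

\section{Unbounded Potentials (Theorem \ref{growth})}

We apply Theorem \ref{main} in smaller disks and glue the resulting projections by the Mittag-Leffler procedure.

Let $\ell(z):=-\log(1-|z|^2)$. By \eqref{bloch}, $|\beta|^2\le\tan^2\theta_1\,\Delta\ell$. Hence $\kappa(r)\le\tan^2\theta_1\,\ell(r)$, which gives the second inequality of the theorem. The function $\kappa$ is non-decreasing, and we claim that
\begin{equation}\label{doubling}
1+\kappa(\sqrt r)\le C\bigl(1+\kappa(r)\bigr),\qquad e^{-1}\le r<1 .
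\end{equation}
Indeed, let $\vf$ satisfy \eqref{K} in $r\D$, and put $\vf_1:=(10K+\tan^2\theta_1)(\ell-\ell(r^2))$. Then $\Delta\vf_1\ge|\beta|^2$. Also $\vf_1>K$ near the circle $|z|=r$, because $\ell(r)-\ell(r^2)=\log(1+r^2)>1/10$. The function equal to $\max(\vf,\vf_1)$ in $r\D$ and to $\vf_1$ outside is therefore non-negative and subharmonic, with Laplacian at least $|\beta|^2$. In $\sqrt r\,\D$ it is at most $(10K+\tan^2\theta_1)\log4$. This proves \eqref{doubling}.

Put $\omega(r):=(1+\kappa(r))^\alpha$. By Theorem \ref{main}, each disk $r\D$ carries an analytic projection onto $\Pi$ of norm at most $C\omega(r)$. If $\omega$ is bounded, a normal families argument in the weak operator topology finishes the proof, since the relations $\Pi\cP=\cP$ and $\cP\Pi=\Pi$ pass to the limit.

Otherwise, by \eqref{doubling}, we can choose powers of two $1=N_0<N_1<\dots$ such that the numbers $r_k:=e^{-1/N_k}$ and $\omega_k:=\omega(r_k)$ satisfy
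\[
2\omega_k\le\omega_{k+1}\le C\omega_k .
\]
Let $\cP_k$ be the projection in $r_k\D$. The difference $\cP_{k+1}-\cP_k$ vanishes on $\ran\Pi$ and takes values in $\ran\Pi$. Hence it equals $FY_kG$ in $r_k\D$, with a unique $Y_k$, and $|Y_k|\le C\omega_k$. The function $Y_k$ is analytic, because locally $F$ has an analytic left inverse and $G$ an analytic right inverse.

Let $V_k$ be the de la Vall\'ee Poussin mean of $Y_k$ of order $N_k$. It is a polynomial of degree less than $2N_k$, it has the same Taylor coefficients as $Y_k$ up to order $N_k$, and $|V_k|\le3\sup|Y_k|$ in $r_k\D$. Since $r_k^{N_k}=e^{-1}$, the maximum principle and the Schwarz lemma give
\[
|V_k|\le C\omega_k\ \text{ in }\D,\qquad|Y_k(z)-V_k(z)|\le C\omega_k|z|^{N_k}\ \text{ in }r_k\D .
\]
In $r_k\D$ define
\[
\cP:=\cP_k+F\Bigl(\sum_{j\ge k}(Y_j-V_j)-\sum_{j<k}V_j\Bigr)G .
\]
For $j\ge k$ we have $\omega_j|z|^{N_j}\le\omega_kC^{j-k}\exp(-2^{j-k})$ in this disk, and $\sum_{j<k}\omega_j\le\omega_k$. So the series converges uniformly and $|\cP|\le C\omega_k$ in $r_k\D$. The definitions for $k$ and $k+1$ agree, so $\cP$ is an analytic projection onto $\Pi$ in $\D$. Finally, $\omega_0\le C$, and $\omega_k\le C\omega(|z|)$ when $|z|\ge r_{k-1}$. \qed

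\section{Sharpness of the Exponent (Theorem \ref{sharp})}

\subsection{The Construction}
Our bundles are graphs of products of two triangular Toeplitz matrices. Their symbols have power singularities, as in Babenko's conditional bases, see \cite{Ni}.

Let $M\ge100$ be an integer, to be chosen depending only on $\delta_1$ and $\delta_2$, and let $\e:=M^{-1/2}$. For $i=1,2$ put
\[
a_i:=\theta_i/\pi<1/2,\qquad\psi_i(\zeta):=1+\e(1-\zeta)^{-a_i}.
\]
Then $|\arg\psi_i|\le\theta_i/2$ and $|\psi_i|\ge1$ in $\D$, and $\|\psi_i\|_2\le C$. We have $\psi_i(0)=1+\e$, and the other Taylor coefficients lie in $[0,1]$.

Identify $\C^n$, with basis $e_0,\dots,e_{n-1}$, with the polynomials of degree less than $n$. Let $T_i$ be the compression to $\C^n$ of multiplication by $\psi_i$. It is lower triangular. Its inverse is the compression of multiplication by $1/\psi_i$, so $|T_i^{-1}|\le1$. Put
\[
X:=\e\,T_1T_2^*,\qquad D(z):=\diag\bigl(z,z^M,\dots,z^{M^{n-1}}\bigr),
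\]
and let $\Pi_n(z)$ be the orthogonal projection of $\C^n\oplus\C^n$ onto the graph
\[
\{(x,\ D(z)XD(z)x):x\in\C^n\}.
\]

\subsection{The Carleson Conditions}

\begin{lm}\label{carl}
If $M$ is large enough, then every $\Pi_n$ satisfies \eqref{C1} and \eqref{C2}.
\end{lm}

\begin{proof}
Up to a constant unitary operator, the dual bundle is the graph of $DX^*D$, and $X^*=\e T_2T_1^*$. So by symmetry it suffices to verify \eqref{C1}. In this proof the constants $C$ do not depend on $M$.

By Gram--Schmidt orthogonalization there is an upper triangular matrix $A$ with positive diagonal such that
\begin{equation}\label{GS}
|Ax|^2+|XAx|^2=|x|^2,\qquad x\in\C^n .
\end{equation}
Define
\[
F(z):=\begin{pmatrix}D(z)^{-1}AD(z)\\ D(z)XAD(z)\end{pmatrix}.
\]
The upper block is a triangular matrix polynomial with constant non-zero diagonal. Hence $\ran F(z)=\ran\Pi_n(z)$ for all $z$. On $\T$ the matrix $D$ is unitary, so $F$ is inner by \eqref{GS}. For $\zeta\in\T$, the matrix $F(r\zeta)$ differs from $F(r)$ by unitary factors on both sides. It remains to show that $|F(r)x|\ge\delta_1|x|$ for $0<r<1$.

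Fix $r$, write $D=D(r)=\diag(\rho_j)$, and put
\[
\la_j:=\rho_j^{-2}-1,\qquad|x|_\la^2:=\sum_j\la_j|x_j|^2=|D^{-1}x|^2-|x|^2 .
\]
Since $1+\la_{j+1}=(1+\la_j)^M$, we have $\la_{j+1}\ge M\la_j$. So a matrix supported on the $k$th superdiagonal, with entries of modulus at most $1$, has norm at most $\e^k$ with respect to $|\cdot|_\la$. A strictly upper triangular matrix with such entries therefore has norm at most $2\e$. In particular,
\begin{equation}\label{Tla}
|T_i^*x|_\la\le3|x|_\la .
\end{equation}

To estimate the diagonal of $A$, take $w:=(T_2^*)^{-1}e_j$ and $x:=A^{-1}w$. Both vectors lie in the span of $e_0,\dots,e_j$, so $A_{jj}x_j=w_j=(1+\e)^{-1}$. By \eqref{GS}, $|x|^2=|w|^2+\e^2|T_1e_j|^2\le1+C\e^2$. Thus $A_{jj}\ge1-C\e$. Since $|A|\le1$, it follows that
\begin{equation}\label{Ala}
|Ax|_\la\ge(1-C\e)|x|_\la,\qquad x\in\C^n .
\end{equation}

Next we show that
\begin{equation}\label{key}
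|DXw|^2\ge\delta_1^2|Xw|^2-81\e^2|w|_\la^2,\qquad w\in\C^n .
\end{equation}
Regard $y:=T_2^*w$ as a polynomial, and let $f:=\psi_1y\in H^2$. Then $(Xw)_j=\e\hat f(j)$ for $0\le j<n$. On $\T$ write
\[
f=g+\delta_1\overline{\psi_1}\,y,\qquad g:=(\psi_1-\delta_1\overline{\psi_1})\,y .
\]
Since $\cos(2\arg\psi_1)\ge\delta_1$,
\[
|g|^2=\bigl(1+\delta_1^2-2\delta_1\cos(2\arg\psi_1)\bigr)|f|^2\le(1-\delta_1^2)|f|^2 .
\]
The $j$th Fourier coefficient of $\overline{\psi_1}y$ is $(T_1^*y)_j$ for $0\le j<n$, and $0$ for $j\ge n$. So $\hat f(j)=\hat g(j)$ for $j\ge n$. For $0\le j<n$, the identity $1-\rho_j^2=\la_j/(1+\la_j)$ and the Cauchy--Schwarz inequality give
\[
(1-\rho_j^2)|\hat f(j)|^2\le|\hat g(j)|^2+\la_j|(T_1^*y)_j|^2 .
\]
Summing over $j\ge0$ and using \eqref{Tla} twice, we get
\[
\|f\|_2^2-\e^{-2}|DXw|^2\le(1-\delta_1^2)\|f\|_2^2+81|w|_\la^2 .
\]
This implies \eqref{key}, because $\e\|f\|_2\ge|Xw|$.

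Finally, let $x\in\C^n$ and $w:=ADx$. By \eqref{key}, \eqref{GS} and \eqref{Ala}, for small $\e$,
\begin{align*}
|F(r)x|^2&=|w|^2+|w|_\la^2+|DXw|^2\\
&\ge\delta_1^2\bigl(|w|^2+|Xw|^2\bigr)+(1-81\e^2)|w|_\la^2\\
&\ge\delta_1^2|Dx|^2+(1-C\e)|Dx|_\la^2 .
\end{align*}
Since $|Dx|^2+|Dx|_\la^2=|x|^2$, it is enough to choose $M$ so that $1-C\e\ge\delta_1^2$.
\end{proof}

From now on $M$ is fixed. By \eqref{logdet}, $\Pi_n$ satisfies \eqref{K} with $K=2n\log(1/\delta_1)$.

\subsection{Lower Bounds for Projections}
Let $\cP=(\cP_{ij})_{i,j=1}^2$ be an analytic projection onto $\Pi_n$. It fixes the graph of $DXD$ and takes its values in that graph, so
\[
\cP_{11}+\cP_{12}DXD=I,\qquad\cP_{21}=DXD\,\cP_{11}.
\]
Hence, for $z\ne0$,
\[
D^{-1}\cP_{21}D^{-1}=X-XD\,\cP_{12}DX .
\]
The right side is analytic in $\D$ and equals $X$ at the origin. By the maximum principle,
\[
|X|\le r^{-2M^{n-1}}\max_{|z|=r}|\cP(z)|,\qquad0<r<1 .
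\]

To estimate $|X|$, let $x:=(1,\dots,1)$. For $1\le k\le n$,
\[
(T_i^*x)_{n-k}=\sum_{l<k}\hat\psi_i(l)\ge\e\prod_{l=1}^{k-1}\Bigl(1+\frac{a_i}l\Bigr)\ge\e\prod_{l=1}^{k-1}\Bigl(1+\frac1l\Bigr)^{a_i}=\e k^{a_i}.
\]
Since $a_1+a_2=\alpha$, this gives
\[
n|X|\ge\La Xx,x\Ra=\e\La T_2^*x,T_1^*x\Ra\ge\e^3\sum_{k=1}^nk^\alpha\ge\tfrac12\e^3n^{1+\alpha}.
\]
Therefore
\begin{equation}\label{lower}
\max_{|z|=r}|\cP(z)|\ge\tfrac12\e^3\,r^{2M^{n-1}}n^\alpha .
\end{equation}
Letting $r\to1$ proves part (1) of Theorem \ref{sharp}.

For part (2) let $\Pi_\infty:=\bigoplus_{n\ge1}\Pi_n$. The direct sums of the functions $F$ and $G$ given by Lemma \ref{carl} satisfy \eqref{C1} and \eqref{C2}. In particular $\Pi_\infty=F(F^*F)^{-1}F^*$ is smooth in the operator norm, so it is a bundle. The compression to the $n$th summand of an analytic projection $\cP$ onto $\Pi_\infty$ is an analytic projection onto $\Pi_n$. So $\cP$ satisfies \eqref{lower} for every $n$. For $r\ge e^{-1}$ take the largest $n$ with $M^{n-1}\log(1/r)\le1$. Then $r^{2M^{n-1}}\ge e^{-2}$ and $n\ge c\log\frac e{1-r}$, as required. For $r<e^{-1}$ it suffices to note that $|\cP|\ge1$. \qed

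\begin{proof}[Proof of Corollary \ref{nocrit}]
For $a\in\D$ let $B_a(z):=(z-a)/(1-\bar az)$, and let $\Pi^a$ be the line bundle in $\C^2$ spanned by $(1,B_a)$. It admits the analytic projection $(x_1,x_2)\mapsto x_1(1,B_a)$, of norm $\sqrt2$, and satisfies \eqref{C1} and \eqref{C2} with $\delta_1=\delta_2=2^{-1/2}$. Moreover,
\[
|\p\Pi^a|=\frac{|B_a'|}{1+|B_a|^2}=\frac{1-|B_a|^2}{1+|B_a|^2}\cdot\frac1{1-|z|^2}.
\]
Let $\Pi'$ be the direct sum of the $\Pi^a$ over a countable dense set of points $a$. Let $\Pi'':=\Pi'\oplus\Pi_\infty$, where $\Pi_\infty$ is constructed for $\delta_1=\delta_2=2^{-1/2}$. Then $\Pi'$ admits a bounded analytic projection and $\Pi''$ does not. By the last formula and \eqref{bloch}, $|\p\Pi'|=|\p\Pi''|=(1-|z|^2)^{-1}$.

Both bundles satisfy \eqref{C1} with $\delta_1=2^{-1/2}$. If either satisfies it with some $\delta_1$, then projecting a section $F(z)x$ to a summand gives an analytic section $g\cdot(1,B_a)$ with $g(a)=1$, bounded by $1/\delta_1$. This forces $1/\delta_1\ge\sqrt2$. The same argument for the dual bundles treats $\delta_2$.
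\end{proof}

\begin{rem}\label{half}
The factor $e^{K/2}$ in Corollary \ref{opcor} is needed for every $\delta\in(0,1)$. By \cite{Ga}, there is an $F$ with $\delta^2I\le F^*F\le I$, whose ranges have codimension one, and which has no left inverse in $H^\infty$. For $r<1$ consider the bundle $\ran F(rz)$, which satisfies \eqref{K} by \eqref{bloch}. Take $G$ from Lemma \ref{frames}; here $GG^*$ is a scalar function. By the dual form of \eqref{logdet}, condition \eqref{K} holds with $K_r:=-\inf\log GG^*$. By parts (1) and (2) of Lemma \ref{frames}, every analytic projection onto this bundle has norm at least $e^{K_r/2}$, and hence so does every left inverse of $F(rz)$. Finally, $K_r\to\infty$ as $r\to1$, since otherwise Corollary \ref{opcor} and a normal families argument would give a left inverse of $F$.
\end{rem}

\end{document}
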